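\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Relations for annihilating fields by localization]
{Generators of relations for annihilating fields by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tg$ be an untwisted affine Lie algebra and $k$ a positive
integer. M.~Primc proved that all relations for the annihilating
fields of level $k$ standard $\tg$-modules are generated by the
identity $x_\theta(z)\tfrac{d}{dz}(x_\theta(z)^{k+1})=
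(k+1)x_\theta(z)^{k+1}\tfrac{d}{dz}x_\theta(z)$. We give a short
proof of this theorem, the same for all types, which uses no
resolution of a standard module. Once $x_\theta(-1)$ is inverted,
the identity says that a certain vector is translation invariant.
Such a vector is a vacuum vector, and it follows that the relations
form an integrable module modulo those generated by the identity.
The Casimir operator shows that this module is zero.
\end{abstract}
\maketitle

\section{Introduction}

In the approach of J.~Lepowsky and R.~L.~Wilson \cite{LW}, the sum
side of a Rogers-Ramanujan type identity comes from a basis of a
standard module constructed with vertex operators. For a level $k$
standard module of an untwisted affine Lie algebra $\tg$, one
looks for such a basis by removing monomials from a PBW spanning
set with the help of the annihilating field $x_\theta(z)^{k+1}$,
where $\theta$ is the maximal root of $\g$. For
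$\g=\mathfrak{sl}_2$, A.~Meurman and M.~Primc \cite{MP} proved the
independence of the remaining monomials by means of relations
among annihilating fields. The simplest of these is
\begin{equation}\label{E:obvious}
x_\theta(z)\tfrac{d}{dz}(x_\theta(z)^{k+1})=
(k+1)x_\theta(z)^{k+1}\tfrac{d}{dz}x_\theta(z).
\end{equation}
Their method was formulated for general $\g$ in \cite{P2}, and it
has been pursued for type $C_n^{(1)}$ in \cite{PS1}, \cite{PS2}
and \cite{S}.

In the general formulation, a \emph{relation for annihilating
fields} is an element of the kernel of the normal order product
$$
\Phi\colon W\otimes V\to V,\qquad r\otimes b\mapsto r_{-1}b,
$$
where $V=N(k\Lambda_0)$ is the universal affine vertex operator
algebra and $W=\C[L_{-1}]U(\g)x_\theta(-1)^{k+1}\vac$. Primc
\cite{P1} identified $\ker\Phi$ with the kernel of
$$
\Psi\colon N=U(\tg)\otimes_{U(\tg_{\geq0}+\C c)}W\to V,\qquad
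a\otimes r\mapsto ar.
$$
His main theorem \cite[Theorem 6.2]{P1} states that $\ker\Psi$ is
generated, under $\tg$ and $L_{-1}$, by the single vector
\begin{equation}\label{E:q}
q_{(k+2)\theta}=x_\theta(-2)\otimes x_\theta(-1)^{k+1}\vac
-x_\theta(-1)\otimes x_\theta(-2)x_\theta(-1)^{k}\vac,
\end{equation}
which corresponds to (\ref{E:obvious}). A companion result
\cite[Theorem 5.4]{P1} lists generators of $\ker\Phi$ under
$\tg_{\leq0}$ and $L_{-1}$. We reprove both, as
Theorems~\ref{T:main} and \ref{T:second}.

The proof in \cite{P1}, the only one known to us, has three stages.
Sugawara's relations reduce the problem to a generalized Verma
module. The Garland-Lepowsky resolution \cite{GL} gives the weights
of the singular vectors that generate the kernel there, with
additional arguments for $A_1^{(1)}$ and for $A_\ell^{(1)}$,
$\ell\geq2$. Finally, a computation produces these singular vectors
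and Sugawara's relations from (\ref{E:q}).

Our proof of Theorem~\ref{T:main} needs none of these stages. We
invert $f=x_\theta(-1)$ and consider the vector
$u=f^{-k-1}(1\otimes f^{k+1}\vac)$. The key observation is that
\begin{equation}\label{E:key}
q_{(k+2)\theta}=-\tfrac1{k+1}\,f^{k+2}L_{-1}u.
\end{equation}
So imposing the relation $q_{(k+2)\theta}=0$ makes $u$ translation
invariant, and hence a vacuum vector. The resulting map
$\vac\mapsto u$ undoes $\Psi$, which shows that what is left of
$\ker\Psi$ is $f$-torsion (Proposition~\ref{P:criterion}). But $N$
has no nonzero $f$-torsion subquotient (Lemma~\ref{L:casimir}).

The tools are all known. The closest precedent is the work of
I.~Heckenberger and S.~Kolb \cite{HK}, who prove that the BGG
complex is exact by showing that its homology is integrable, and
deduce the resolution by generalized Verma modules. We follow the
same plan of proving integrability first and vanishing second, the
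second step being the classical Casimir argument of
\cite[Chapter 10]{K}. Using \cite{HK} in place of \cite{GL} would
leave the three stages of \cite{P1} in place, and would still call
for embeddings of Verma modules and the Bruhat order. Here
integrability comes directly from (\ref{E:key}). Localization at a
root vector is a technique of V.~Deodhar \cite{D} and O.~Mathieu
\cite{M}. Negative powers of $f$ also occur in the singular vector
formula of \cite{MFF}, which is applied to an example in
\cite[Section 5]{P1}. That a translation invariant vector behaves
like the vacuum is an observation of H.~Li \cite{Li}.

\section{Affine vertex algebras and annihilating fields}

Let $\g$ be a simple complex Lie algebra with simple roots
$\alpha_1,\dots,\alpha_\ell$, maximal root $\theta$, root vectors
$x_\alpha$ and dual Coxeter number $g^\vee$. Normalize the
invariant form by $\langle\theta,\theta\rangle=2$. The affine Lie
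algebra $\tg$ is spanned by the elements $x(n)$, $x\in\g$,
$n\in\mathbb Z$, a central element $c$ and an element $d$, with
$$
[x(m),y(n)]=[x,y](m+n)+m\delta_{m+n,0}\langle x,y\rangle c,
\qquad [d,x(n)]=nx(n).
$$
We write $x$ for $x(0)$. Let $\tg_{<0}$ and $\tg_{>0}$ be the spans
of the $x(n)$ with $n<0$ and with $n>0$. Adding $\g+\C d$ to them
gives $\tg_{\leq0}$ and $\tg_{\geq0}$. The symbols $\delta$,
$\alpha_0=\delta-\theta$, $\Lambda_0$ and $\rho$ have their usual
meaning for $\tg$, as in \cite{K}. Throughout the paper
$$
f=x_\theta(-1),
$$
a root vector for $-\alpha_0$.

Adjoin to $\tg$ an element $D$ with
\begin{equation}\label{E:D}
[D,x(n)]=-nx(n-1),\qquad [D,c]=0,\qquad [d,D]=-D,
\end{equation}
and consider the Lie algebras
$$
\fa=\C D+\tg,\qquad \fa_-=\C D+\tg_{\leq0},\qquad
\fa_+=\C D+\tg_{\geq0}.
$$
In \cite{P1} the first two are denoted by $\C L_{-1}\ltimes\tg$ and
$\C L_{-1}\ltimes\tg_{\leq0}$.

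Fix a positive integer $k$. The vertex operator algebra
$V=N(k\Lambda_0)$, with $L_{-1}=D$ and $L_0=-d$, is the induced
module
\begin{equation}\label{E:V}
V=U(\fa)\otimes_{U(\fa_++\C c)}\C\vac\cong U(\tg_{<0}),\qquad
\fa_+\vac=0,\quad c\vac=k\vac
\end{equation}
(cf. \cite[Section 6.2]{LL}). Its fields are written
$Y(b,z)=\sum b_nz^{-n-1}$, and $x(z)=Y(x(-1)\vac,z)$. By
\emph{degree} we mean the eigenvalue of $-d$.

The vector $v=f^{k+1}\vac$ is singular, that is, all positive root
vectors of $\tg$ kill it. Put
$$
R=U(\g)v,\qquad W=\bigoplus_{n\geq0}D^nR.
$$
Then $\tg_{>0}R=0$, and (\ref{E:D}) shows that $W$ is an
$\fa_+$-submodule of $V$. The module $N$ of the introduction,
together with its action of $D$, is
$$
N=U(\fa)\otimes_{U(\fa_++\C c)}W\cong U(\tg_{<0})\otimes W.
$$
Its homogeneous components are finite-dimensional, and the lowest
one is $1\otimes R$, in degree $k+1$. As an $\fa$-module, $N$ is
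generated by
$$
w=1\otimes v,
$$
and $\Psi\colon N\to V$ is the $\fa$-module map with $\Psi(w)=v$.

\section{Normal order products and the induced module}

This section gives the passage between $\Phi$ and $\Psi$
\cite[Theorems 3.1 and 3.2]{P1}, as a case of the usual tensor
identity for induced modules. It is not used in the proof of
Theorem~\ref{T:main}.

Let $r\in W$ and $y\in\fa_-$. Then $[y,r_{-1}]=(y*r)_{-1}$ for an
element $y*r\in W$. Indeed, for $y$ in $\fa_0=\C D+\C d+\g$ we may
take $y*r=yr$. For $m<0$, the commutator formula and the identity
$(D^nb)_{-1}=n!\,b_{-1-n}$ give
\begin{equation}\label{E:star}
x(m)*r=\sum_{j\geq0}\binom mj\frac{D^{j-m}}{(j-m)!}\,x(j)r.
\end{equation}
Since $r_{-1}\vac=r$, the map $r\mapsto r_{-1}$ is injective, so
$*$ is an action of $\fa_-$ on $W$. This is the adjoint action of
\cite{P1}. We let $\fa_-$ act on $W\otimes V$ by
$y(r\otimes b)=(y*r)\otimes b+r\otimes yb$. Then $\Phi$ is an
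$\fa_-$-module map, because $yr_{-1}b=[y,r_{-1}]b+r_{-1}yb$.

\begin{proposition}\label{P:tensor}
The assignment $1\otimes r\mapsto r\otimes\vac$ extends to an
isomorphism of $\fa_-$-modules $\Theta\colon N\to W\otimes V$, and
$\Theta(\ker\Psi)=\ker\Phi$.
\end{proposition}
\begin{proof}
As an $\fa_-$-module, $N$ is induced from the $\fa_0$-module $W$.
The map $r\mapsto r\otimes\vac$ commutes with $\fa_0$, so $\Theta$
exists. For $y_1,\dots,y_s\in\tg_{<0}$ we have
$$
\Theta(y_1\cdots y_s\otimes r)\in r\otimes y_1\cdots y_s\vac
+W\otimes U_{s-1}(\tg_{<0})\vac,
$$
where $U_s$ denotes the PBW filtration. Hence $\Theta$ is
bijective. The $\fa_-$-module maps $\Phi\Theta$ and $\Psi$ agree
on $1\otimes W$, so they are equal.
\end{proof}

The map $\Theta$ is the inverse of the map $\Xi_W$ of \cite{P1}.
For $m<0$ its definition gives
\begin{equation}\label{E:theta}
\Theta(x(m)\otimes r)=r\otimes x(m)\vac+(x(m)*r)\otimes\vac.
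\end{equation}

\section{Integrable subquotients of $N$}

A $\tg$-module is \emph{restricted} if each of its vectors is
killed by all $x(n)$ with $n$ large enough. On such a module the
Casimir operator commutes with $\tg$, and it multiplies a singular
vector of weight $\lambda$ by $|\lambda+\rho|^2-|\rho|^2$
\cite[Section 2.6]{K}. Consequently, if a subquotient of a module
with highest weight $\mu$ has a singular vector of weight
$\lambda$, then $|\lambda+\rho|^2=|\mu+\rho|^2$.

\begin{lemma}\label{L:casimir}
Let $J\subset K$ be $\tg$-submodules of $N$. If $f$ is locally
nilpotent on $K/J$, then $J=K$.
\end{lemma}
\begin{proof}
The module $N$ is the union of the $\tg$-submodules
$$
N_n=U(\tg_{<0})\otimes(R+DR+\dots+D^nR),\qquad N_{-1}=0.
$$
Since $D$ commutes with $\g$ and $\tg_{>0}$ lowers degrees,
$N_n/N_{n-1}$ is a highest weight module generated by the class of
$D^nw$. Its highest weight is $\mu=\Lambda-(k+1)\alpha_0$, where
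$\Lambda=k\Lambda_0-n\delta$ is dominant. From
$\langle\Lambda+\rho,\alpha_0\rangle=k+1$ and $|\alpha_0|^2=2$ we
get $|\mu+\rho|^2=|\Lambda+\rho|^2$.

Suppose that $J\neq K$, and take the least $n$ with
$K\cap N_n\not\subset J$. Then $(K\cap N_n)/(J\cap N_n)$ is a
nonzero subquotient of $N_n/N_{n-1}$. Choose in it a nonzero vector
of maximal weight $\lambda$. This vector is singular. It is killed
by a power of $f$ by hypothesis, and by a power of each
$x_{-\alpha_i}$, $1\leq i\leq\ell$, because $\g$ acts locally
finitely on $N$. So $\lambda$ is dominant, by
$\mathfrak{sl}_2$-theory. Since $\lambda\leq\mu$, we can write
$\Lambda-\lambda=\sum_{i=0}^\ell m_i\alpha_i$ with all $m_i\geq0$
and $m_0>0$. This gives the contradiction
$$
0=|\Lambda+\rho|^2-|\lambda+\rho|^2
=\sum_{i=0}^\ell m_i\langle\alpha_i,\Lambda+\lambda+2\rho\rangle>0.
$$
\end{proof}

\section{Inverting $x_\theta(-1)$}

We have $(\ad f)^3\fa=0$, so $\ad f$ is locally nilpotent on
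$U(\fa)$. The identity
\begin{equation}\label{E:binomial}
f^ma=\sum_{j=0}^m\binom mj\big((\ad f)^ja\big)f^{m-j},
\qquad a\in U(\fa),
\end{equation}
and its mirror image then show that the powers of $f$ form an Ore
set (cf. \cite[Lemma 4.2]{M}). Hence every $\fa$-module $P$ has a
module of fractions $P_f$ \cite[Chapter 10]{GW}. This is an
$\fa$-module on which $f$ is bijective, and its elements are the
fractions $f^{-m}p$, $p\in P$, $m\geq0$. The kernel of the natural
map $P\to P_f$ consists of the vectors killed by a power of $f$.

Let $J$ be an $\fa$-submodule of $\ker\Psi$. Let
$\iota\colon N\to M=(N/J)_f$ be the natural map, and put
$$
u=f^{-k-1}\iota(w)\in M.
$$
Then $du=0$ and $cu=ku$. The module $M$ is restricted. Indeed, for
$p\in N$, (\ref{E:binomial}) gives
$$
f^{m+2}x(n)f^{-m}\iota(p)=\sum_{j=0}^2\binom{m+2}j\,
\iota\Big(\big((\ad f)^jx(n)\big)f^{2-j}p\Big),
$$
and this vanishes for large $n$ because the degrees in $N$ are
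bounded below.

\begin{proposition}\label{P:criterion}
If $Du=0$, then $J=\ker\Psi$.
\end{proposition}
\begin{proof}
If $x(n)u=0$, then $nx(n-1)u=-[D,x(n)]u=0$. Starting from a large
$n$ and descending, we get $x(n)u=0$ for all $x\in\g$ and $n\geq0$.
Thus $\fa_+u=0$, and by (\ref{E:V}) there is an $\fa$-module map
$\sigma\colon V\to M$ with $\sigma(\vac)=u$. We have
$$
\sigma\Psi(w)=\sigma(f^{k+1}\vac)=f^{k+1}u=\iota(w),
$$
and $w$ generates $N$, so $\sigma\Psi=\iota$. In particular
$\iota(\ker\Psi)=0$. This means that $f$ is locally nilpotent on
$(\ker\Psi)/J$, and Lemma~\ref{L:casimir} applies.
\end{proof}

Now let $y\in\fa_+$ be such that $[y,f]$ commutes with $f$. Then
$[y,f^{k+1}]=(k+1)[y,f]f^k$, and therefore
\begin{equation}\label{E:identity}
\big([y,f]-\tfrac1{k+1}fy\big)f^{k+1}=-\tfrac1{k+1}f^{k+2}y
\end{equation}
in $U(\fa)$. Define $q(y)\in N$ by
\begin{equation}\label{E:qy}
q(y)=\big([y,f]-\tfrac1{k+1}fy\big)w
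=[y,f]\otimes f^{k+1}\vac-f\otimes[y,f]f^k\vac.
\end{equation}
Applying (\ref{E:identity}) to $\vac\in V$ and to $u\in M$, we get
\begin{equation}\label{E:main}
\Psi(q(y))=0,\qquad \iota(q(y))=-\tfrac1{k+1}f^{k+2}yu.
\end{equation}

\section{Generators of $\ker\Psi$ and $\ker\Phi$}

The element $[D,f]=x_\theta(-2)$ commutes with $f$, and $q(D)$ is
the vector $q_{(k+2)\theta}$ of (\ref{E:q}).

\begin{theorem}[{\cite[Theorem 6.2]{P1}}]\label{T:main}
For every untwisted affine Lie algebra $\tg$ and every positive
integer $k$, the vector $q_{(k+2)\theta}$ generates $\ker\Psi$ as
an $\fa$-module.
\end{theorem}
\begin{proof}
Take $J=U(\fa)q(D)$. By (\ref{E:main}) we have $J\subset\ker\Psi$
and $f^{k+2}Du=0$. Since $f$ is bijective on $M$, we get $Du=0$,
and Proposition~\ref{P:criterion} gives $J=\ker\Psi$.
\end{proof}

By (\ref{E:star}) and (\ref{E:theta}), the corresponding element of
$\ker\Phi$ is
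$$
\Theta(q_{(k+2)\theta})
=v\otimes Df\vac-\tfrac1{k+1}\,Dv\otimes f\vac.
$$
Since $Y(r_{-1}b,z)$ is the normal order product of $Y(r,z)$ and
$Y(b,z)$, this element expresses the identity (\ref{E:obvious}).

We turn to generators for the smaller algebra $\fa_-$, assuming as
in \cite{P1} that $\g\not\cong\mathfrak{sl}_2$. For
$1\leq i\leq\ell$ the height of $2\theta\pm\alpha_i$ then exceeds
that of $\theta$. So $[y,f]$ commutes with $f$ for each
$y=x_{\pm\alpha_i}$, and $q(y)$ is defined. For these $y$ we have
$[y,f]=0$, and hence $q(y)=0$, unless $y=x_{-\alpha_*}$ for a simple
root $\alpha_*$ of $\g$ with $\langle\theta,\alpha_*\rangle\neq0$,
or equivalently $\langle\alpha_0,\alpha_*^\vee\rangle\neq0$. In
that case we put $x_{\theta-\alpha_*}=[x_{-\alpha_*},x_\theta]$.

Let $\{x^i\}$ and $\{y^i\}$ be dual bases of $\g$, and let
$\Omega=\sum_ix^i(0)y^i(0)$. On any restricted module of level $k$
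the Sugawara operator
$$
S=\frac1{k+g^\vee}\sum_i\sum_{n\geq0}x^i(-1-n)y^i(n)
$$
satisfies $[S,x(n)]=-nx(n-1)$ \cite[Section 12.8]{K}, so $S-D$
commutes with $f$. Therefore Sugawara's relation
$$
q_{(k+1)\theta}=(S-D)w
=\frac1{k+g^\vee}\sum_ix^i(-1)\otimes y^i(0)v-1\otimes Dv
$$
satisfies
\begin{equation}\label{E:sugawara}
\Psi(q_{(k+1)\theta})=f^{k+1}(S-D)\vac=0,\qquad
\iota(q_{(k+1)\theta})=f^{k+1}(S-D)u.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.4]{P1}}]\label{T:second}
If $\g\not\cong\mathfrak{sl}_2$, then the following vectors
generate $\ker\Phi$ as an $\fa_-$-module:
\begin{gather*}
v\otimes x_{\theta-\alpha_*}(-1)\vac
-x_{\theta-\alpha_*}(-1)f^k\vac\otimes f\vac,\qquad
\langle\alpha_0,\alpha_*^\vee\rangle\neq0,\\
\tfrac1{k+g^\vee}\sum_iy^i(0)v\otimes x^i(-1)\vac
+D\big(\tfrac1{k+g^\vee}\,\Omega-1\big)v\otimes\vac.
\end{gather*}
\end{theorem}
\begin{proof}
These vectors are $\Theta(q(x_{-\alpha_*}))$ and
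$\Theta(q_{(k+1)\theta})$, by (\ref{E:star}) and (\ref{E:theta}).
For the first, the terms with $*$ vanish because all
$x_\theta(m)$ and $x_{\theta-\alpha_*}(n)$ commute. For the second,
$x(-1)*r=Dx(0)r$ when $r\in R$. By Proposition~\ref{P:tensor} it
suffices to show that the $\fa_-$-module $J\subset\ker\Psi$
generated by the vectors $q(x_{-\alpha_*})$ and $q_{(k+1)\theta}$
is all of $\ker\Psi$.

The generators of $J$ have degree $k+2$. In lower degrees
$\ker\Psi$ is zero, since $\Psi$ is injective on $1\otimes R$. So
$\tg_{>0}$ kills the generators, and $J$ is an $\fa$-submodule by
the PBW theorem. We may thus form $M$ and $u$.

By (\ref{E:main}), $u$ is killed by all $x_{\pm\alpha_i}$,
$1\leq i\leq\ell$, and hence by $\g$. It is also killed by
$x_\theta(n)$ for $n\geq0$, since $[x_\theta(n),f]=0$ and so
$q(x_\theta(n))=0$. The adjoint $\g$-module is generated by
$x_\theta$, so $x(n)u=0$ for all $x\in\g$ and $n\geq0$. Hence
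$Su=0$. Now (\ref{E:sugawara}) gives $Du=0$, and
Proposition~\ref{P:criterion} gives $J=\ker\Psi$.
\end{proof}

\begin{remark}
For $\g\not\cong\mathfrak{sl}_2$, the fact drawn from the
Garland-Lepowsky resolution in \cite[Proposition 5.3]{P1} is that
the vectors $q(x_{-\alpha_*})$ generate the $\tg$-module
$N_0\cap\ker\Psi$. This also follows from our argument. Let $J$ be
the $\tg$-submodule they generate, and localize the $\tg$-module
$N_0/J$. As above, $\tg_{\geq0}u=0$, so $\iota$ factors through
$\Psi|_{N_0}$, and Lemma~\ref{L:casimir} gives
$J=N_0\cap\ker\Psi$.
\end{remark}

\end{document}
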